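# A Short Proof of the Reiten–Ringel Structure Theorem for Concealed Canonical Algebras

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Reiten and Ringel described all modules over a concealed canonical algebra in terms of a generic module and the Prüfer modules. We give a short proof of their theorem, working directly with a separating tubular family. The splitting result comes first. One construction, an iterated universal extension, then yields the generic module, the Prüfer modules, the classification and both approximation sequences.

## Introduction.

Let $\Lambda$ be an artin algebra with a sincere stable tubular family $\mathbf t$ which separates $\mathbf p$ from $\mathbf q$. By [LP], these are the concealed canonical algebras. Ringel [R1] found that the modules over a tame hereditary algebra behave much like abelian groups, and Reiten and Ringel [RR] extended the core of that theory to every such $\Lambda$. Our purpose is to give a simpler proof of their structure theorem.

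We use their notation. Modules are left modules, of arbitrary length. For a class $\mathcal Z$ of modules, $r(\mathcal Z)$ consists of the modules $M$ with $\operatorname{Hom}(\mathcal Z,M)=0$, and $l(\mathcal Z)$ of those with $\operatorname{Hom}(M,\mathcal Z)=0$. The modules generated by $\mathcal Z$ form $g(\mathcal Z)$, and the summands of finite direct sums form $\operatorname{add}\mathcal Z$. In a torsion pair the torsionfree class is written first. Put
$$\mathcal C=r(\mathbf q),\quad \mathcal Q=g(\mathbf q),\quad \mathcal D=l(\mathbf t),\quad \mathcal R=r(\mathcal D),\quad \mathcal F=r(\mathbf t),\quad \omega=\mathcal C\cap\mathcal D .$$
Let $\mathcal T$ be the direct limit closure of $\operatorname{add}\mathbf t$, and $\omega_0$ the class of direct sums of Prüfer modules. A map $f\colon M\to N$ with $N\in\omega$ is a *left $\omega$-approximation* if all maps from $M$ to modules in $\omega$ factor through $f$. It is *minimal* if every endomorphism $g$ of $N$ with $gf=f$ is invertible. Right approximations are defined dually.

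The structure theorem comprises Theorems 1 to 5 of [RR], in the generality of section 9 of that paper. In outline it says the following. *We have $\operatorname{Ext}^1(\mathcal C,\mathcal D)=0$, and each module is a direct sum of modules from $\mathcal R$, $\omega$ and $\mathcal Q$. The modules in $\omega$ are the direct sums of Prüfer modules and copies of one generic module $G$, whose endomorphism ring is a division ring. Each module has a minimal left $\omega$-approximation, with cokernel in $\omega_0$, and a minimal right $\omega$-approximation, with kernel a direct sum of copies of $G$. The first is injective exactly for the modules in $\mathcal C$, the second is surjective exactly for those in $\mathcal D$.* The full statements are Theorems 1 to 5 and Corollary 1 below.

The proof in [RR] begins by splitting the pair $(\mathcal C,\mathcal Q)$. It constructs left approximations from injective envelopes in the abelian category $\mathcal T$, and then reaches $\operatorname{Ext}^1(\mathcal C,\mathcal D)=0$ in several stages, using a projective module of defect $-1$, called a peg. That $\operatorname{End}G$ is a division ring is shown by counting Prüfer summands tube by tube. All this is done for canonical algebras, and is carried over to the general case by [LP] and tilting. The recent account of Angeleri Hügel, Hubery and Krause [AHK] treats tame hereditary algebras. It also uses a peg and the injective objects of $\mathcal T$, together with the theory of purity.

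We need no peg, no tilting, no purity and no injective objects of $\mathcal T$. Once the splitting result is known, we build an envelope $M_\omega$ as the union of a countable chain. It is minimal because an endomorphism vanishing on $M$ lowers the chain. The Prüfer modules and $G$ are envelopes of modules of finite length, and a single lemma splits off either kind. The peg is replaced by any module of maximal defect in $\mathbf p$, at the price of a short length estimate (Lemma 4).

Several ingredients are borrowed. Submodules of maximal defect and the Zorn argument of section 2 occur in the proof of [RR, Proposition 1]. Colpi, Mantese and Tonolo [CMT, Propositions 3.2 and 4.4] saw that this argument reduces the vanishing of $\operatorname{Ext}^1$ on a torsionfree class to its finitely generated members. Our proof of Theorem 1 is a compressed combination of the two, and we claim no new idea for it. What we add is the route from there to the rest of the theorem. On that route, iterating universal extensions is a standard device [ET], and the defect computation in Lemma 3 extends the one used for pegs in [RR] and [AHK]. The pushout in section 5 is that of Salce [S] and Auslander and Buchweitz [AB], also used in [RR]. The model for section 4 is Matlis' decomposition of injective modules [M]; for the view of $\omega$ as a class of injective objects see [RR, section 11] and [AK].

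Section 1 contains what we need about modules of finite length. The splitting result is proved in section 2, and envelopes are constructed in section 3. Section 4 classifies the modules in $\omega$, and section 5 treats the approximations. In section 6 we deduce the remaining theorem of [RR], on slopes over tubular algebras. No result of [RR] on modules of infinite length is used. Numbers in references to [RR] and [CMT] are those of the arXiv versions.

## 1. Separating tubular families and the defect.

In this section we fix the input from the finite length theory. Let $k$ be the centre of $\Lambda$. We write $|V|$ for the length of a $k$-module $V$, and $V^*$ for its Matlis dual.

**The trisection.** We use the following defining and standard properties of a sincere stable separating tubular family (see [R2], [LP]).

(A) Each indecomposable module of finite length lies in exactly one of $\mathbf p,\mathbf t,\mathbf q$. The projective ones lie in $\mathbf p$, the injective ones in $\mathbf q$, and
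$$\operatorname{Hom}(\mathbf t,\mathbf p)=\operatorname{Hom}(\mathbf q,\mathbf p)=\operatorname{Hom}(\mathbf q,\mathbf t)=0.$$
For each tube $\mathbf u$ of $\mathbf t$, every map from $\mathbf p$ to $\mathbf q$ factors through $\operatorname{add}\mathbf u$.

(B) The category $\operatorname{add}\mathbf t$ is an exact abelian subcategory, and different tubes are Hom-orthogonal. Its simple objects are called *simple regular*; those in a given tube form one finite orbit under the Auslander–Reiten translation $\tau$. Its indecomposable objects are the uniserial objects $S[n]$, with socle $S$ and composition factors $S,\tau^{-1}S,\dots,\tau^{-(n-1)}S$.

The letter $S$ always denotes a simple regular module. The *Prüfer module* $S[\infty]$ is the union of the chain $S[1]\subset S[2]\subset\cdots$.

By (A), the classes $\operatorname{add}\mathbf p$ and $\operatorname{add}(\mathbf p\cup\mathbf t)$ are closed under submodules and extensions, $\operatorname{add}\mathbf q$ under factor modules and extensions, and $\operatorname{add}\mathbf t$ under extensions. Factoring injective envelopes and projective covers through a tube $\mathbf u$ gives:

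(C) Every module in $\operatorname{add}\mathbf p$ embeds into a module in $\operatorname{add}\mathbf u$. Every module in $\operatorname{add}\mathbf q$ is a factor of a module in $\operatorname{add}\mathbf u$.

In particular $\mathcal F\subseteq\mathcal C$. Both classes are closed under submodules, extensions, products, direct sums and direct limits. Their modules of finite length form $\operatorname{add}\mathbf p$ and $\operatorname{add}(\mathbf p\cup\mathbf t)$, respectively. The class $\mathcal D$ is closed under factor modules, extensions and direct sums, so $(\mathcal R,\mathcal D)$ is a torsion pair. By (C), *no non-zero module of finite length lies in $\omega$.*

**The Auslander–Reiten formula.** Let $X\in\operatorname{add}(\mathbf p\cup\mathbf t)$. By (A), $\tau X$ lies in the same class, and it lies in $\operatorname{add}\mathbf p$ if $X$ does. So no injective module maps non-trivially to $\tau X$, which means $\operatorname{pd}X\le1$ [R2, 2.4]. Apply $\operatorname{Hom}(-,M)^*$ to a minimal projective resolution of $X$. This gives, for an arbitrary module $M$,
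$$\operatorname{Ext}^1(X,M)^*\cong\operatorname{Hom}(M,\tau X).\tag{1}$$
Since $\tau X$ is cogenerated by $\mathbf t$, we obtain
$$\operatorname{Ext}^1(\mathbf p\cup\mathbf t,\mathcal D)=0 \qquad\text{and}\qquad \operatorname{Ext}^1(\mathbf p,\mathbf t)=0.\tag{2}$$
Also, $M\in\mathcal D$ if and only if $\operatorname{Ext}^1(S,M)=0$ for all $S$, and $M\in\mathcal F$ if and only if $\operatorname{Hom}(S,M)=0$ for all $S$.

**Lemma 1.** *There is an integer valued function $\delta$ on the modules of finite length, additive on exact sequences, which is negative on $\mathbf p$, zero on $\mathbf t$ and positive on $\mathbf q$.*

Proof. Let $T$ be the direct sum of the simple regular modules of one tube, each taken once, so that $\tau T\cong T$. By (1) we may put
$$\delta(X)=|\operatorname{Hom}(T,X)|-|\operatorname{Ext}^1(T,X)|=|\operatorname{Hom}(T,X)|-|\operatorname{Hom}(X,T)|.$$
The first expression is additive, as $\operatorname{pd}T\le1$. The second vanishes on simple regular modules, so $\delta$ vanishes on $\mathbf t$. For $X\in\mathbf p$ we have $\operatorname{Hom}(T,X)=0$ by (A), and $\operatorname{Hom}(X,T)\neq0$ by (C). The case $X\in\mathbf q$ is dual. $\square$

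We fix any function $\delta$ as in Lemma 1 and call it the *defect*. For a canonical algebra one may take the usual one.

## 2. The splitting theorem.

In this section we show that all extensions of a module in $\mathcal C$ by one in $\mathcal D$ split. Call a submodule $U$ of $M$ *saturated* if $M/U\in\mathcal C$. As $\mathcal C$ is closed under direct limits, the union of a chain of saturated submodules is saturated.

**Lemma 2.** *Let $0\ne M\in\mathcal C$. Among the non-zero submodules of finite length there is one of maximal defect, and any such submodule $U$ is saturated.*

Proof. The defects in question are integers $\le0$, so the maximum exists. The image of a non-zero map from a module in $\mathbf q$ to $M/U$ would be a non-zero module $V/U\in\operatorname{add}\mathbf q$, and then $\delta(V)>\delta(U)$. $\square$

**Theorem 1.** $\operatorname{Ext}^1(\mathcal C,\mathcal D)=0$.

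Proof. Let $D\subseteq Y$ with $D\in\mathcal D$ and $Y/D\in\mathcal C$. By Zorn's lemma, there is a submodule $U$ of $Y$ maximal subject to $D\cap U=0$ and $D+U$ being saturated. Suppose $D+U\ne Y$. Lemma 2, applied to $Y/(D+U)$, gives a saturated submodule $V\supsetneq D+U$ of $Y$ with $V/(D+U)\in\operatorname{add}(\mathbf p\cup\mathbf t)$. By (2), the sequence
$$0\to D\to V/U\to V/(D+U)\to0$$
splits. So $V=D\oplus U'$ for some $U'\supsetneq U$, against the choice of $U$. Hence $Y=D\oplus U$. $\square$

We mostly use the theorem in the following form.

(E) *If $U$ is saturated in $M$, then every map from $U$ to a module in $\mathcal D$ extends to $M$.*

**Corollary 1.** *Every torsion pair $(\mathcal X,\mathcal Y)$ with $\mathbf t\subseteq\mathcal X$ and $\mathbf q\subseteq\mathcal Y$ splits. Both $(\mathcal R,\mathcal D)$ and $(\mathcal C,\mathcal Q)$ are such pairs. Every module is a direct sum of a module in $\mathcal R$, one in $\omega$ and one in $\mathcal Q$.*

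Proof. The first claim holds since $\mathcal X\subseteq\mathcal C$ and $\mathcal Y\subseteq\mathcal D$. In the second, we only have to check that $(\mathcal C,\mathcal Q)$ is a torsion pair. Given $M$, let $M'\in\mathcal Q$ be the directed union of its submodules in $\operatorname{add}\mathbf q$. We show $M/M'\in\mathcal C$.

Let $V/M'$ be a submodule in $\operatorname{add}\mathbf q$. Write $V=M'+U$ with $U$ of finite length, and choose $Q\in\operatorname{add}\mathbf q$ with $U\cap M'\subseteq Q\subseteq M'$. Then $(U+Q)/Q\cong V/M'$, so $U+Q\in\operatorname{add}\mathbf q$. Thus $V=M'$.

For the last claim, split a module along $(\mathcal R,\mathcal D)$, and then split its part in $\mathcal D$ along $(\mathcal C,\mathcal Q)$. $\square$

## 3. The envelope of a module in $\mathcal C$.

We now give the construction on which the rest of the paper depends.

**Proposition 1.** *Every $M\in\mathcal C$ is a submodule of a module $M_\omega\in\omega$ such that:*

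(a) *$M_\omega/M\in\omega$ and $\operatorname{Hom}(M_\omega/M,\mathcal F)=0$;*

(b) *every map $S\to M_\omega$ has its image in $M$; in particular, $M\in\mathcal F$ implies $M_\omega\in\mathcal F$;*

(c) *the inclusion $M\to M_\omega$ is a minimal left $\omega$-approximation.*

Proof. Put $M_{-1}=0$ and $M_0=M$. Given $M_n$ with $n\ge0$, let $S$ run through the simple regular modules up to isomorphism, and choose a basis $B_S$ of $\operatorname{Ext}^1(S,M_n)$ over the division ring $\operatorname{End}S$. Form the extension
$$0\to M_n\to M_{n+1}\to Z\to0,\qquad Z=\bigoplus\nolimits_S S^{(B_S)},$$
whose restriction to the summand indexed by $b\in B_S$ is $b$. Each connecting map $\operatorname{Hom}(S,Z)\to\operatorname{Ext}^1(S,M_n)$ sends a basis to a basis. Hence
$$\begin{aligned}&\operatorname{Hom}(S,M_n)\to\operatorname{Hom}(S,M_{n+1})\quad\text{is bijective,}\\ &\operatorname{Ext}^1(S,M_n)\to\operatorname{Ext}^1(S,M_{n+1})\quad\text{is zero.}\end{aligned}\tag{3}$$

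Let $M_\omega=\bigcup_nM_n$. The functors $\operatorname{Hom}(S,-)$ and $\operatorname{Ext}^1(S,-)$ commute with direct limits, so (3) gives (b) and $M_\omega\in\mathcal D$. Each $M_n/M$ is an iterated extension of direct sums of simple regular modules. Thus $M_\omega/M$ lies in $\mathcal C$ and has no non-zero map to $\mathcal F$. It follows that $M_\omega$ and $M_\omega/M$ lie in $\omega$. By (E), the inclusion is a left $\omega$-approximation.

For minimality, we first claim that for $n\ge0$ *any map $u\colon S\to M_\omega/M_{n-1}$ has its image in $M_n/M_{n-1}$.* Let $u'\colon S\to M_\omega/M_n$ be the induced map. The obstruction to lifting $u'$ to $M_\omega$ lies in the image of $\operatorname{Ext}^1(S,M_{n-1})\to\operatorname{Ext}^1(S,M_n)$, which is zero. So $u'$ lifts, and (b) shows that $u'=0$.

Now let $g$ be an endomorphism of $M_\omega$ which is the identity on $M$, and put $h=1-g$. Then $h(M_0)\subseteq M_{-1}$. If $h(M_n)\subseteq M_{n-1}$, the claim applies to the induced map $M_{n+1}/M_n\to M_\omega/M_{n-1}$ and gives $h(M_{n+1})\subseteq M_n$. So $h$ is locally nilpotent, and $g$ has the inverse $\sum_{i\ge0}h^i$. $\square$

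**Corollary 2.** *If $U$ is a saturated submodule of $N\in\omega$, then $U_\omega$ is isomorphic to a direct summand of $N$.*

Proof. By (E), the identity of $U$ extends to maps $U_\omega\to N$ and $N\to U_\omega$. Their composition is invertible by (c). $\square$

## 4. The modules in $\omega$.

In this section we obtain the indecomposable modules in $\omega$ as envelopes, and show that every module in $\omega$ is a direct sum of them.

**The Prüfer modules.** *We have $S_\omega\cong S[\infty]$.* Indeed, carry out the construction for $M=S$. If $M_n\in\operatorname{add}\mathbf t$, then $Z$ is a finite direct sum by (1) and (B), so $M_{n+1}\in\operatorname{add}\mathbf t$. By (b), each $M_n$ has socle $S$ in $\operatorname{add}\mathbf t$, and hence is of the form $S[m]$. The union lies in $\omega$, so it is not of finite length. Thus it is $S[\infty]$.

**The generic module.** Choose $P\in\mathbf p$ with $\delta(P)$ maximal, and put
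$$G=P_\omega .$$
Then $G\in\mathcal F\cap\mathcal D$, and $\delta(X)\le\delta(P)$ for all non-zero $X\in\operatorname{add}\mathbf p$. For a canonical algebra with its usual defect, any peg is such a module $P$.

**Lemma 3.** *Let $N\in\omega$. Assume that $X$ is simple regular, or that $X=P$ and $N\in\mathcal F$. Then any non-zero map $f\colon X\to N$ is injective with saturated image. If such a map exists, $X_\omega$ is isomorphic to a direct summand of $N$.*

Proof. In both cases, every non-zero submodule of $N$ of finite length has defect at most $\delta(X)$. Hence
$$\delta(\operatorname{Ker}f)=\delta(X)-\delta(f(X))\ge0.$$
Since $\operatorname{Ker}f\in\operatorname{add}(\mathbf p\cup\mathbf t)$, this forces $\operatorname{Ker}f\in\operatorname{add}\mathbf t$. In both cases, the only proper submodule of $X$ in $\operatorname{add}\mathbf t$ is zero. So $f(X)\cong X$ has maximal defect, and Lemma 2 and Corollary 2 apply. $\square$

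**Theorem 2.** *The endomorphism ring of $G$ is a division ring.*

Proof. Let $0\ne f\in\operatorname{End}G$. Since $\operatorname{Hom}(G/P,G)=0$, the restriction $f|_P$ is non-zero. By Lemma 3 it is injective with saturated image. By (E) there is $f'\in\operatorname{End}G$ such that $f'f$ is the identity on $P$, and then $f'f$ is invertible by (c). So every non-zero element of $\operatorname{End}G$ has a left inverse. $\square$

**Lemma 4.** *If $0\neq N\in\omega$, then $\operatorname{Hom}(P,N)\ne0$.*

Proof. Take a non-zero saturated submodule $U$ of $N$ of finite length. Then $N/U\in\omega$ and $U\notin\mathcal D$. Choose $S$ with $\operatorname{Ext}^1(S,U)\ne0$. As $\operatorname{Ext}^1(S,N)=0$, we get $\operatorname{Hom}(S,N/U)\ne0$. By Lemma 3, $S[\infty]$ embeds into $N/U$.

The functor $\operatorname{Hom}(P,-)$ is exact on $\operatorname{add}\mathbf t$ by (2), so
$$|\operatorname{Hom}(P,S[n])|=\sum_{i=0}^{n-1}|\operatorname{Hom}(P,\tau^{-i}S)|.$$
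The terms are periodic in $i$, and by (C) they are not all zero. Thus $\operatorname{Hom}(P,N/U)$ has infinite length over $k$. In the exact sequence
$$\operatorname{Hom}(P,N)\to\operatorname{Hom}(P,N/U)\to\operatorname{Ext}^1(P,U)$$
the last term has finite length, so the first is non-zero. $\square$

**Theorem 3.** *The modules in $\omega$ are exactly the direct sums of Prüfer modules and copies of $G$.*

Proof. All these direct sums lie in $\omega$. Conversely, a non-zero module in $\omega$ has a Prüfer summand if it is not in $\mathcal F$, by Lemma 3. If it is in $\mathcal F$, it has a summand $G$, by Lemmas 4 and 3.

Given $N\in\omega$, consider the sets of submodules, each isomorphic to $G$ or to a Prüfer module, whose sum is direct and saturated. Zorn's lemma gives a maximal such set, say with sum $U$. By Theorem 1, $N=U\oplus N'$, and $N'\in\omega$. If $N'$ were non-zero, one of its summands would enlarge the set. So $N=U$. $\square$

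Let $\operatorname{Add}G$ be the class of direct sums of copies of $G$. Since $G\in\mathcal F$, $\omega_0\subseteq\mathcal T\subseteq\mathcal C$ and $\operatorname{Hom}(\mathcal T,\mathcal F)=0$, the theorem gives
$$\mathcal F\cap\mathcal D=\operatorname{Add}G,\qquad \omega_0=\{N\in\omega\mid\operatorname{Hom}(N,\mathcal F)=0\}=\mathcal T\cap\mathcal D.\tag{4}$$
In particular, $G$ is the only indecomposable module in $\mathcal F\cap\mathcal D$, so it does not depend on $P$.

**Remark.** The decomposition in Theorem 3 is unique by the Krull–Remak–Schmidt–Azumaya theorem, since $\operatorname{End}S[\infty]$ is local as well. Indeed, by (b) an endomorphism $f$ of $S_\omega$ restricts to an endomorphism of $S$. If this is zero, $1-f$ is invertible by (c). Otherwise its inverse extends to an endomorphism $f'$ of $S_\omega$, and both $ff'$ and $f'f$ are invertible by (c).

## 5. The $\omega$-approximations.

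In this section we complete the proof of the structure theorem.

**Theorem 4.** *Every module $M$ has a minimal left $\omega$-approximation $M\to M_\omega$. Its cokernel lies in $\omega_0$, and it is injective if and only if $M\in\mathcal C$. If $M\in\mathcal F$, then $M_\omega\in\operatorname{Add}G\subseteq\mathcal F$. If $M\in\mathcal T$, then $M_\omega\in\omega_0\subseteq\mathcal T$.*

Proof. Write $M=C\oplus Q$ with $C\in\mathcal C$ and $Q\in\mathcal Q$. Since $\operatorname{Hom}(Q,\omega)=0$, the map $M\to C\to C_\omega$ is a minimal left $\omega$-approximation. Its kernel is $Q$. The claims on the cokernel and on $\mathcal F$ follow from (a), (b) and (4). If $M\in\mathcal T$, then neither $M$ nor $M_\omega/M$ has a non-zero map to $\mathcal F$, so $M_\omega\in\omega_0$ by (4). $\square$

**Corollary 3.** *The module $G$ is generic: it is indecomposable, of infinite length over $\Lambda$, and of finite length over $E=\operatorname{End}G$.*

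Proof. Only the last claim is left. The module $\Lambda_\omega$ is a direct sum of copies of $G$, and $\Lambda$ lies in a finite subsum. The projection onto this subsum is invertible by (c), so $\Lambda_\omega\cong G^n$ for some $n$. By (a) and (E), restriction is an isomorphism of $E$-modules from $\operatorname{Hom}(\Lambda_\omega,G)\cong E^n$ to $\operatorname{Hom}(\Lambda,G)\cong G$. $\square$

**Theorem 5.** *Every module $M$ has a minimal right $\omega$-approximation $M^\omega\to M$. Its kernel lies in $\operatorname{Add}G$, and it is surjective if and only if $M\in\mathcal D$. If $M\in\mathcal Q$, then $M^\omega\in\omega_0$.*

Proof. First take $Q\in\mathcal Q$, and write $Q=L/K$ with $L$ free. Then $L$ and $K$ lie in $\mathcal F$. The pushout $N$ of $K\to L$ and $K\to K_\omega$ fits into exact sequences
$$0\to K_\omega\to N\to Q\to0,\qquad 0\to L\to N\to K_\omega/K\to0 .$$
The first shows $N\in\mathcal D$, the second $N\in\mathcal C$. So $N=N_0\oplus N_1$ with $N_0\in\omega_0$ and $N_1\in\operatorname{Add}G$.

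Let $I$ be the image of the projection $K_\omega\to N_1$, and $V=K_\omega\cap N_0$ its kernel. For all $S$ we have $\operatorname{Hom}(S,N_1)=0$, and $\operatorname{Ext}^1(S,I)=0$ because $I\in\mathcal D$. Hence $N_1/I\in\mathcal F$. But $N_1/I$ is a factor of $Q$, so it is zero. Thus $N=N_0+K_\omega$, and we get exact sequences
$$0\to V\to N_0\to Q\to0,\qquad 0\to V\to K_\omega\to N_1\to0 .$$
The second gives $V\in\mathcal F$ and $\operatorname{Ext}^1(S,V)=0$ for all $S$. So $V\in\operatorname{Add}G$ by (4).

Now write an arbitrary module as $M=R\oplus W\oplus Q$ with $R\in\mathcal R$, $W\in\omega$ and $Q\in\mathcal Q$. Put $M^\omega=W\oplus N_0$, and let $\pi\colon M^\omega\to M$ be the evident map, with image $W\oplus Q$ and kernel $V$. It is a right $\omega$-approximation, since $\operatorname{Hom}(\omega,R)=0$ and $\operatorname{Ext}^1(\omega,V)=0$. It is surjective if and only if $R=0$, that is, $M\in\mathcal D$.

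If $\pi g=\pi$, then $h=1-g$ maps $M^\omega$ into $V\subseteq N_0$. It vanishes on $N_0$, since $\operatorname{Hom}(N_0,V)=0$. So $h^2=0$ and $g$ is invertible. $\square$

The descriptions of $\mathcal C$ and $\mathcal D$ given in [RR] follow at once.

**Corollary 4.** *Each of the following conditions is equivalent to $M\in\mathcal C$: $\operatorname{Ext}^1(M,\omega)=0$; $M$ is the kernel of a surjective map in $\omega$; $M$ embeds into a module in $\omega_0$; $M$ is cogenerated by $\mathcal T$.*

*Each of the following is equivalent to $M\in\mathcal D$: $\operatorname{Ext}^1(\omega,M)=0$; $M$ is the cokernel of an injective map in $\omega$; $M$ is generated by $G$.*

Proof. Write $M=R\oplus W\oplus Q$ as above. If $\operatorname{Ext}^1(M,\omega)=0$, then $Q^\omega\to Q$ splits, so $Q\in\omega\cap\mathcal Q=0$. If $\operatorname{Ext}^1(\omega,M)=0$, then $R\to R_\omega$ splits, so $R\in\omega\cap\mathcal R=0$. The other conditions are sufficient by the closure properties of $\mathcal C$ and $\mathcal D$.

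Their necessity follows from Theorems 1, 3, 4 and 5, once we know that $G$ embeds into a module in $\omega_0$ and generates $\mathcal D$. Embed $P$ into some $X\in\operatorname{add}\mathbf t$, and extend this to $G\to X_\omega$. Together with the projection, this embeds $G$ into $X_\omega\oplus G/P\in\omega_0$. For $M\in\mathcal D$, a surjection $L\to M$ with $L$ free extends to $L_\omega\in\operatorname{Add}G$. $\square$

With Corollary 1 and (C) we recover the decomposition singled out in the introduction of [RR]: *every module is $M_0\oplus M_1$, with $M_0$ cogenerated by $\mathcal T$, with $M_1$ generated by $\mathbf t$, and with $\operatorname{Hom}(M_1,\mathcal T)=0$.*

## 6. Tubular algebras.

In this section we derive the slope theorem from section 2 alone. Let $\Lambda$ be tubular. By [R2] and [LP], its indecomposable modules of finite length form a preprojective component $\mathbf p_0$, tubular families $\mathbf t_\alpha$ for $\alpha\in\mathbb Q^+\cup\{0,\infty\}$, and a preinjective component $\mathbf q_\infty$. For real $w$ with $0\le w\le\infty$, put
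$$\mathbf p_w=\mathbf p_0\cup\bigcup_{\alpha<w}\mathbf t_\alpha,\qquad \mathbf q_w=\mathbf q_\infty\cup\bigcup_{\alpha>w}\mathbf t_\alpha .$$
For $\alpha\in\mathbb Q^+$, the family $\mathbf t_\alpha$ is sincere and stable and separates $\mathbf p_\alpha$ from $\mathbf q_\alpha$. We write $\mathcal C_\alpha,\mathcal D_\alpha,\mathcal Q_\alpha$ for the associated classes. The modules in $\mathcal M(w)=l(\mathbf p_w)\cap r(\mathbf q_w)$ are said to have *slope* $w$.

**Theorem 6.** *Every indecomposable module outside $\mathbf p_0$ and $\mathbf q_\infty$ has a slope. If $w<w'$, then $\operatorname{Hom}(\mathcal M(w'),\mathcal M(w))=0$.*

Proof. Let $M$ be such a module. We first recall why $\operatorname{Hom}(M,\mathbf p_0)=0$. Minimal right and left almost split maps between modules of finite length remain almost split in the category of all modules [A]. Suppose $M$ maps non-trivially to some $X\in\mathbf p_0$. Choose $X$ so that none of its proper predecessors has this property. A non-zero map $M\to X$ then cannot factor through the minimal right almost split map ending in $X$. So it is a split epimorphism, and $M\cong X$, a contradiction. Dually, $\operatorname{Hom}(\mathbf q_\infty,M)=0$.

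Let $w$ be the supremum of the $\alpha\in\mathbb Q^+$ with $M\notin\mathcal C_\alpha$, and $w=0$ if there are none. For $\alpha\in\mathbb Q^+$ with $\alpha>w$ we have $\operatorname{Hom}(\mathbf q_\alpha,M)=0$. For $\alpha<w$ we have $M\notin\mathcal C_\alpha$, as these classes increase with $\alpha$. Then $M\in\mathcal Q_\alpha$ by Corollary 1, so $\operatorname{Hom}(M,\mathbf p_\alpha)=0$. Together with the first paragraph, this gives $M\in\mathcal M(w)$.

For the second claim, choose rationals $w<\alpha<\beta<w'$. The image $I$ of a map from $\mathcal M(w')$ to $\mathcal M(w)$ lies in $\mathcal C_\alpha\cap\mathcal D_\beta$. If $I\ne0$, Lemma 2 gives a non-zero submodule $U$ of finite length with $I/U\in\mathcal C_\alpha$. Then $U\in\operatorname{add}\mathbf p_\beta$, so by (C) it embeds into some $X\in\operatorname{add}\mathbf t_\beta\subseteq\mathcal D_\alpha$. By (E), this embedding extends to a non-zero map $I\to X$, contradicting $I\in\mathcal D_\beta$. $\square$
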